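\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[left=1.2in,right=1.2in,top=1.3in,bottom=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\title[The hard-core model on vertex-transitive lattices]{The hard-core model on vertex-transitive lattices:\\ Gibbs measures and reentrant phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hard-core model on an infinite graph has a critical activity if its Gibbs measure is unique below some value of the activity and is not unique above it. Brightwell, H\"aggstr\"om, and Winkler showed in 1999 that a critical activity need not exist. Their examples use vertices of different kinds, and leave open the case of vertex-transitive graphs.

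In this paper, we show that a critical activity need not exist even for a translation-invariant gas of identical particles on $\Z^d$. For every $d\ge2$ and any two disjoint compact sets of activities, we construct a Cayley graph of $\Z^d$ on which the hard-core model has a unique Gibbs measure throughout the first set and exhibits phase coexistence throughout the second. On Cayley graphs of the product of $\Z^d$ with a finite cyclic group, the first set may also contain all large activities. The construction has a parallel in the competition between sparse and dense maximal independent sets that Wang, Barg, and Kashyap found in the maximal hard-core model.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The hard-core model on a graph is a random independent set in which every occupied vertex carries a weight $\lambda>0$, called the activity. On an infinite graph of bounded degree, the model has one Gibbs measure when $\lambda$ is small, and on many graphs it has several when $\lambda$ is large. Raising $\lambda$ makes the gas denser, so one expects order to persist once it has appeared. We say that a graph has a \emph{critical activity} if there is a $\lambda_c\in(0,\infty]$ such that the Gibbs measure is unique for $\lambda<\lambda_c$ and is not unique for $\lambda>\lambda_c$. Our aim is to decide whether every vertex-transitive graph has a critical activity.

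For the nearest-neighbor lattice $\Z^d$, the existence of $\lambda_c$ is a long-standing conjecture; see \cite{GK} and \cite[Sec.~1.3]{HP22}. Known results therefore bound two quantities, the infimum $\lambda_c^-$ of the activities with several Gibbs measures and the supremum $\lambda_c^+$ of the activities with only one. On $\Z^2$ one has $\lambda_c^-\ge2.538$ \cite{SSSY} and $\lambda_c^+\le5.3506$ \cite{BCGRT}, and Hadas and Peled \cite{HP26} recently proved that $\lambda_c^+=O(\log d/d)$ on $\Z^d$. A critical activity is known to exist on regular trees \cite{Kelly}, on biregular trees \cite{DST}, and on certain periodic lattices constructed by H\"aggstr\"om \cite{Hag}.

In the opposite direction, Brightwell, H\"aggstr\"om, and Winkler \cite{BHW} found decorated trees and lattices on which phase coexistence is followed by uniqueness at a higher activity. Their graphs are not transitive, and the mechanism depends on this: as $\lambda$ grows, the decorations fill up and suppress the vertices that transmit the order.

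Reentrant behavior has also been predicted in a transitive setting. Rods of a fixed length on $\Z^2$ form a hard-core model on a vertex-transitive graph, and Ghosh and Dhar \cite{GD} argued that long rods are disordered at low density, ordered at intermediate density, and disordered again at high density. The ordered phase was established by Disertori and Giuliani \cite{DG}, but the return to disorder remains unproved \cite[Sec.~1.3]{He}. To our knowledge, no vertex-transitive graph, amenable or not, has been shown to have $\lambda_c^-<\lambda_c^+$.

\subsection{The maximal and the ordinary hard-core model}

A related mechanism appears in the work of Wang, Barg, and Kashyap \cite{WBK} on the \emph{maximal} hard-core model, in which only maximal independent sets (MISs) are allowed; see \cite{BKW,BHeW} for later developments. They observed that a low activity selects the sparsest MISs, and that these have an order of their own, unrelated to that of the densest ones. The activity thus acts as a switch between families of MISs, and the type of order is a property of the family selected.

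We construct a similar switch in the ordinary model. Maximality is no longer imposed, but the subsets of sparse MISs still dominate at low activity if these MISs are numerous enough. We take a finite graph with several families of MISs, each of which dominates on a prescribed interval of activities. Some families are made to pass on their parity to their neighbors, and the others are not. The use of degeneracy to select a more strongly interacting state also appears in physical models of inverse melting \cite{SS}.

Two obstacles arise on $\Z^d$. First, all sites are alike, so a family cannot be assigned to a special set of vertices. We record it instead in the distances between particles, using Sidon sets, in the spirit of the embeddings into Cayley graphs due to Babai and S\'os \cite{BS}. Second, the resulting clusters of particles are densely packed and could crystallize whichever family they belong to. We prevent this by confining the strong interactions to lines.

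\subsection{Summary of results and plan of the paper}

Our main result is Theorem~\ref{thm:main}. Let $d\ge2$, and let $\cU$ and $\cC$ be any two disjoint compact subsets of $(0,\infty)$. We show that one can add to the lattice $\Z^d$ all edges of finitely many prescribed lengths parallel to the first axis so that \emph{the Gibbs measure is unique for every $\lambda\in\cU$ and is not unique for every $\lambda\in\cC$}. In particular, a Cayley graph of $\Z^d$ need not have a critical activity, uniqueness and coexistence can alternate arbitrarily many times, and $\lambda_c^+/\lambda_c^-$ can be arbitrarily large. Theorem~\ref{thm:high} gives the same conclusion for unbounded closed sets $\cU$ on Cayley graphs of $\Z_q\times\Z^d$. This produces a transitive lattice gas that orders at intermediate activities and is disordered at all large ones.

Section~\ref{sec:prelim} recalls Gibbs measures and contours, and Section~\ref{sec:mol} constructs the clusters, which we call molecules. In Section~\ref{sec:model} we define the graph and analyze a single line. Uniqueness and coexistence are proved in Sections~\ref{sec:unique} and~\ref{sec:coex}, respectively, and Section~\ref{sec:high} treats unbounded $\cU$. An estimate of one-dimensional partition functions is proved in the appendix.

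\section{Preliminaries}\label{sec:prelim}

In this section we fix terminology; see \cite{FV,Geo} for background. We identify a configuration with its set of occupied vertices, which we also call particles. For a finite set $\Lambda$ of vertices and an independent set $\eta$, let $\pi_\Lambda(\cdot\mid\eta)$ be the distribution proportional to $\lambda^{|\omega|}$ on the sets $\omega\subset\Lambda$ for which $\omega\cup(\eta\setminus\Lambda)$ is independent. A \emph{Gibbs measure} is a probability measure on independent sets whose conditional distribution in every finite $\Lambda$, given the configuration outside $\Lambda$, is $\pi_\Lambda$. At least one exists by compactness.

Contours will be defined on an auxiliary copy of $\Z^d$, $d\ge2$. Two of its sites \emph{touch} if their $\ell_\infty$ distance is $1$, and connectedness refers to this relation. Let $s:\Z^d\to\{+,-,0\}$ equal $+$ outside a finite set. A site is \emph{$+$correct} if $s=+$ at this site and at all sites touching it, and \emph{$-$correct} sites are defined likewise. The remaining sites are \emph{incorrect}, and their connected components are the \emph{contours} of $s$.

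We use the following standard fact, which is \cite[Lemma~2]{Timar} applied to the touching graph, whose cycle space is generated by triangles. If $X\subset\Z^d$ is connected and $H$ is a component of $\Z^d\setminus X$, then the sites of $H$ that touch $X$ form a connected set. When $X=\Gamma$ is a contour, these sites are therefore all $+$correct or all $-$correct. We call their common sign the \emph{sign of $H$}. It is determined by the restriction $s|_\Gamma$. A contour is a \emph{$+$contour} if the infinite component of its complement has sign $+$.

\begin{lemma}\label{lem:peierls}
There is a $\theta=\theta(d)>0$ with the following property. Suppose that $s$ is random and that, for all finite $\Gamma$ and all $\sigma\in\{+,-,0\}^\Gamma$,
\[
\mathbb P(\Gamma\text{ is a $+$contour and }s|_\Gamma=\sigma)\le\theta^{|\Gamma|}.
\]
Then $\mathbb P(s(i)=+)\ge2/3$ for every $i\in\Z^d$.
\end{lemma}

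\begin{proof}
Suppose that $s(i)\ne+$. Let $X$ be the infinite component of $+$correct sites, and let $H$ be the component of $\Z^d\setminus X$ containing $i$. The sites of $H$ that touch $X$ are incorrect and connected, so they lie in a $+$contour that contains or surrounds $i$. There are at most $C(d)^m$ connected sets of size $m$ that contain or surround $i$, and $3^m$ choices of $\sigma$ for each. The union bound completes the proof.
\end{proof}

Our constructions depend on an integer $n$, which is always taken sufficiently large in terms of $d,\cU,\cC$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d,\cU,\cC$, and in particular not on $n$ or $\lambda$. We write $f\asymp g$ if $cg\le f\le Cg$.

\section{Sparse and dense molecules}\label{sec:mol}

In this section, $\cU,\cC\subset(0,\infty)$ are disjoint, $\cU$ is closed in $\R$, and $\cC$ is compact. There is no loss in assuming that both are nonempty. They are at positive distance from each other, so their union is covered by disjoint closed intervals $I_1<\dots<I_r$ in $(0,\infty)$, each meeting exactly one of the two sets. We take $I_r$ bounded if $\cU$ is bounded. Call $j$ \emph{rigid} if $I_j$ meets $\cC$, and \emph{loose} otherwise.

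\subsection{Competing families of maximal independent sets}

\begin{lemma}\label{lem:envelope}
There are positive integers $m_1,\dots,m_r$ and a number $\vartheta<1$ such that the functions $z_j(\lambda):=(1+m_j\lambda)^j$ satisfy $z_i(\lambda)\le\vartheta z_j(\lambda)$ whenever $\lambda\in I_j$ and $i\ne j$.
\end{lemma}

\begin{proof}
Choose $t_j$ strictly between $I_j$ and $I_{j+1}$, and put $\beta_1=1$ and $\beta_{j+1}=\beta_j/t_j$. The ratio of $\beta_{i+1}\lambda^{i+1}$ to $\beta_i\lambda^i$ is $\lambda/t_i$. For $\lambda\in I_j$ it is bounded away from $1$, and it exceeds $1$ exactly when $i<j$. Hence the claim holds for the functions $\beta_j\lambda^j$. Now let $m_j=\lceil(T\beta_j)^{1/j}\rceil$. As $T\to\infty$, the ratio $z_j(\lambda)/(T\beta_j\lambda^j)$ tends to $1$ uniformly in $\lambda\ge\min I_1$, so any large $T$ will do.
\end{proof}

Fix an even modulus $N$ and a set $R=-R$ of even residues modulo $N$ with $0\in R$ and $h:=|R|\ge3$. Both will be chosen later, depending at most on $d$. Let $V$ be the set of \emph{labels}
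\[
v=(j,\rho,i,m),\qquad 1\le j\le r,\quad \rho\in R,\quad 1\le i\le jn,\quad 1\le m\le m_j,
\]
so that $|V|\le Cn$. We call $j$ the \emph{type} of $v$, $\rho$ its \emph{group}, and $(\rho,i)$ its \emph{slot}. Two labels are \emph{compatible} if they have the same type and different slots, and a set of labels is compatible if its elements are pairwise compatible.

The incompatibility graph on $V$ has $r$ families of MISs, the $j$th consisting of $m_j^{hjn}$ sets of size $hjn$. If a set $F$ of labels is given weight $\lambda^{|F|}$, then the compatible sets of type $j$ have total weight $z_j^{hn}$, with each group contributing a factor $z_j^n$.

\subsection{Embedding in the integers}

Put $a:=n^6$. To every label $v$ we assign an integer $u_v\in[1,a]$ so that
\begin{enumerate}
\item[(U1)] modulo $N$, the number $u_v$ equals the group of $v$ if the type of $v$ is rigid, and equals $0$ if the type is loose;
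\item[(U2)] the sum $u_{v}+u_{v'}+u_{v''}$ determines the multiset $\{v,v',v''\}$.
\end{enumerate}
This can be done greedily. A new value violates (U2) only if it solves one of at most $3|V|^5$ nontrivial linear equations, so it can be chosen in the required residue class and no larger than $N(3|V|^5+1)\le a$. By (U2), a nonzero integer has at most one representation as $u_v-u_w$. Define
\[
D:=\{u_v-u_w: v,w\text{ are compatible}\}.
\]
This is a symmetric set of nonzero even integers in $(-a,a)$.

\begin{definition}
A \emph{molecule} is a nonempty subset of $\Z$ all of whose nonzero differences lie in $D$. A \emph{shape} is a molecule $A$ with $\min A=0$, and its \emph{width} is $w(A):=\max A<a$.
\end{definition}

\begin{lemma}\label{lem:sidon}
The molecules are exactly the translates of the sets $\pm\{u_v:v\in F\}$, where $F$ is nonempty and compatible.
\end{lemma}

\begin{proof}
These sets are clearly molecules. Conversely, let $A$ be a molecule containing $0$, and write each of its nonzero elements as $u_v-u_w$ with $v,w$ compatible. Consider two different elements, with pairs $(v,w)$ and $(v',w')$. Their difference equals some $u_x-u_y$, so $\{v,w',y\}=\{w,v',x\}$ as multisets by (U2). If $v\ne v'$, then $v=x$, and hence $w'=w$. Thus any two pairs agree in one coordinate, which forces all of them to agree in the same coordinate.

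If the pairs share $w$, then $A=\{u_v:v\in F\}-u_w$, where $F$ consists of $w$ and the first coordinates. The set $F$ is compatible because differences have unique representations. If the pairs share $v$, apply the same argument to $-A$.
\end{proof}

Now fix $\lambda\in I_j$. A molecule is \emph{regular} if it arises in Lemma~\ref{lem:sidon} from a set $F$ of type $j$ that meets all $h$ groups, and is \emph{irregular} otherwise. Let $Z$ be the sum of $\lambda^{|A|}$ over all regular shapes.

\begin{lemma}\label{lem:mol}
\emph{(a)} A molecule has at most $Cn$ points. They have the same parity and occupy at most $h$ residues modulo $N$. A regular molecule occupies a single residue if $j$ is loose, and exactly a translate of $R$ if $j$ is rigid.

\emph{(b)} The sum of $\lambda^{|A|}$ over irregular shapes is at most $e^{-cn}Z$. Moreover, $Z\ge e^{cn}$, and $Z\le e^{Cn}$ if $I_j$ is bounded.
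\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:sidon} and (U1). For (b), distinct sets $F$ with $|F|\ge2$, taken with the sign $+$, give distinct shapes. Therefore $(z_j^n-1)^h\le Z\le2z_j^{hn}$. By Lemma~\ref{lem:envelope}, which also gives $z_j\ge1/\vartheta$, the irregular shapes have total weight at most
\[
2\sum_{i\ne j}z_i^{hn}+2hz_j^{(h-1)n}\le C\vartheta^nz_j^{hn}.\qedhere
\]
\end{proof}

\section{A reentrant hard-core model on the integer lattice}\label{sec:model}

Let $S$ be a finite set of positive integers containing $1$. Write the sites of $\Z^d$ as $(x,y)\in\Z\times\Z^{d-1}$, and let $G_S$ be the graph in which $(x,y)$ and $(x',y')$ are adjacent if
\[
y=y'\text{ and }|x-x'|\in S,\qquad\text{or}\qquad x=x'\text{ and }\|y-y'\|_1=1.
\]
This is a Cayley graph of $\Z^d$, and $G_{\{1\}}$ is the usual lattice. Sections~\ref{sec:model}--\ref{sec:coex} prove the following theorem.

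\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\cU,\cC$ be disjoint compact subsets of $(0,\infty)$. There is a finite set $S\ni1$ such that the hard-core model on $G_S$ has exactly one Gibbs measure for every $\lambda\in\cU$, and has two distinct Gibbs measures, related by a translation, for every $\lambda\in\cC$.
\end{theorem}

The plan is as follows. We call the lines $\Z\times\{y\}$ \emph{wires}. A typical configuration on a wire is a chain of regular molecules at spacing close to a number $b$, a large power of $n$. Adjacent wires interact only when two particles lie side by side, so their interaction per molecule is roughly $1/b$, up to small powers of $n$. For $\lambda\in\cU$, a wire forgets its past after far fewer than $b$ molecules, and this interaction is negligible. For $\lambda\in\cC$, a wire remembers its parity over exponentially many molecules, and the same interaction suffices to align all the wires.

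\subsection{The exclusion set}

We apply Section~\ref{sec:mol} with $N=6$ and $R=\{0,2,4\}$, and put
\[
b:=2n^{100},\qquad S:=\big(\{1,\dots,b\}\setminus D\big)\cup\{s: b<s\le2b,\ s\equiv3 \bmod 6\}.
\]
Note that $S$ does not depend on $\lambda$. For the rest of this section we consider one wire, identified with $\Z$, and fix $\lambda\in I_j$.

Two particles at distance at most $b$ are at distance less than $a$. Since $2a\le b$, being within distance $b$ is an equivalence relation on the particles. Its classes are molecules, which we call the molecules of the configuration. The \emph{gap} between consecutive molecules is the distance $g>b$ between their nearest points. It is \emph{long} if $g>3b/2$. Define
\[
\cG:=\begin{cases}
\{g: b<g\le3b/2,\ g\text{ even}\}&\text{if $j$ is rigid},\\
\{g: b<g\le3b/2,\ g\not\equiv3\bmod 6\}&\text{if $j$ is loose}.
\end{cases}
\]

\begin{lemma}\label{lem:wire}
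A sequence of molecules with gaps greater than $b$ forms an independent set if and only if every two consecutive molecules do. Two molecules separated by an even gap always form an independent set. Two regular molecules separated by a gap $g\le3b/2$ do so if and only if $g\in\cG$.
\end{lemma}

\begin{proof}
Molecules that are not consecutive are more than $2b$ apart. If a gap is even, then so are all distances across it, while the elements of $S$ greater than $b$ are odd. Finally, let two regular molecules have gap $g\le 3b/2$. The distances across the gap lie in $(b,2b]$. By Lemma~\ref{lem:mol}(a), their residues modulo $6$ form the set $\{g\}$ if $j$ is loose, and the set $\{g,g+2,g+4\}$ if $j$ is rigid.
\end{proof}

\subsection{The partition function of a wire}

Let $p>0$ be the unique number such that $Z_1Z_2=1$, where
\[
Z_1:=\sum_{A\text{ regular}}\lambda^{|A|}e^{-pw(A)},\qquad Z_2:=\sum_{g\in\cG}e^{-pg}.
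\]
Since $Ze^{-2pb}\le1\le Zbe^{-pb}$, Lemma~\ref{lem:mol}(b) gives
\begin{equation}\label{eq:p}
pb\asymp n,\qquad pa\le1,\qquad Z_1\asymp Z,\qquad Z_2\asymp e^{-pb}/p .
\end{equation}
For all shapes $A$ and all integers $g>b$, put
\[
\nu(A):=\lambda^{|A|}e^{-pw(A)}/Z_1,\qquad \gamma(g):=e^{-pg}/Z_2.
\]
Then $\nu$ has mass $1$ on regular shapes and mass at most $e^{-cn}$ on irregular ones, and $\gamma$ has mass $1$ on $\cG$. Furthermore,
\begin{equation}\label{eq:weights}
\gamma(g)\asymp pe^{-p(g-b)},\qquad \lambda^{|A|}e^{-p(w(A)+b)}\asymp p\,\nu(A).
\end{equation}

Let $\omega$ be an independent subset of an interval of $L$ sites, say $\{1,\dots,L\}$, with $k$ molecules. Placing walls at $-b$ and $L+b+1$, we obtain $k+1$ gaps $g_0,\dots,g_k>b$, including those that end at a wall. Define the \emph{defect} of $\omega$ by
\[
\Delta(\omega):=\#\{\text{irregular molecules}\}+\sum_{g_i\text{ long}}g_i/b .
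\]
Let $Y(L)$ be the sum of $\lambda^{|\omega|}$ over all such $\omega$, and put $Y(L)=1$ for $-b\le L\le0$.

\begin{lemma}\label{lem:Y}
\emph{(a)} There is a constant $\kappa>0$ such that, for all $L\ge1$,
\begin{equation}\label{eq:upper}
Y(L)\le Y^*(L):=\sum_\omega\lambda^{|\omega|}e^{\kappa n\Delta(\omega)}\le C(2+L/b)\,e^{L/b^4}e^{p(L+b)} .
\end{equation}
The right-hand side also bounds $Y(L)$ for $-b\le L\le0$.

\emph{(b)} Let $L\ge n^3b$. Prescribe the parities of the first and the last molecule, choosing them equal if $j$ is rigid. The configurations that have these parities, and consist of regular molecules with all gaps between them in $\cG$, have total weight at least
\begin{equation}\label{eq:lower}
c\,(b/L)^{1/2}e^{p(L+b)} .
\end{equation}
\end{lemma}

The proof is a renewal computation, given in Appendix~\ref{app}.

\subsection{The position of a molecule}

Let $J\subset\Z$ be a finite interval and let $\xi\subset\Z\setminus J$ be independent. Write $P_J^\xi$ for the hard-core distribution of the single wire in $J$ with boundary condition $\xi$. A molecule of the combined configuration is \emph{inner} if it is contained in $J$, and \emph{outer} otherwise.

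\begin{lemma}\label{lem:place}
The following bounds hold under $P_J^\xi$, conditionally on the outer molecules.

\emph{(a)} Let $j$ be loose and let $|J|=tb$ with $4n^3\le t\le b^3$. For every site $x$ and every shape $A$, the probability that $x+A$ is an inner molecule is at most $Ct^3p\,\nu(A)$.

\emph{(b)} Let $|J|=4n^3b$, and let $x$ be within distance $2b$ of the midpoint of $J$. If $j$ is rigid, assume that all points of $\xi$ within distance $2b$ of $J$ have the parity of $x$. For every regular shape $A$, the probability that $x+A$ is a molecule is at least $cn^{-6}p\,\nu(A)$.
\end{lemma}

\begin{proof}
Let $J'$ be the set of sites of $J$ at distance more than $b$ from the outer molecules, and let $L=|J'|$. This is an interval, obtained by removing at most $a+b$ sites from each end of $J$. The inner molecules form an independent subset of $J'$. The only other constraints are between the first or last inner molecule and the neighboring outer one. By Lemma~\ref{lem:wire}, each of them is satisfied when the two molecules have the same parity. So the normalizing constant is at most $Y(L)$, and for loose $j$ it is at least \eqref{eq:lower}.

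If $x+A$ is an inner molecule, then the other inner molecules lie in two intervals of lengths
\[
L_1=x-b-\min J'\ge-b,\qquad L_2=\max J'-x-w(A)-b\ge-b,
\]
where an interval of nonpositive length is empty. We have $L_1+L_2=L-1-w(A)-2b$, so \eqref{eq:weights} gives
\[
\lambda^{|A|}\,\frac{e^{p(L_1+b)}e^{p(L_2+b)}}{e^{p(L+b)}}\asymp p\,\nu(A).
\]
For (a), apply \eqref{eq:upper} to the two intervals and \eqref{eq:lower} to the normalizing constant. The additional factor is at most $Ct^{5/2}$.

For (b), note that $L_1,L_2\ge n^3b$. Apply \eqref{eq:lower} to the two intervals, matching the parity of $x$ on the side facing $x+A$. On the other side, match the parity of the outer molecule, if there is one within distance $2b$ of $J$. For rigid $j$ these two parities agree by assumption. Apply \eqref{eq:upper} to the normalizing constant. The additional factor is at least $cn^{-3/2}n^{-3/2}n^{-3}$.
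\end{proof}

\section{The disordered regime}\label{sec:unique}

In this section $\lambda\in\cU$, so $j$ is loose. We verify a block condition of Dobrushin--Shlosman type \cite{DS}.

Divide all wires, at the same values of $x$, into \emph{cells} of $4n^3b$ sites. The cells are naturally indexed by $i\in\Z^d$. Two cells lie \emph{alongside} each other if they have the same range of $x$ and belong to adjacent wires. Put $K:=n^8$, and call a union $\Lambda$ of $K$ consecutive cells of one wire a \emph{block}. For independent sets $\eta,\eta'$ of $G_S$, let $W_\Lambda(\eta,\eta')$ be the least expected number of cells on which the two samples differ, over all couplings of $\pi_\Lambda(\cdot\mid\eta)$ and $\pi_\Lambda(\cdot\mid\eta')$. This is a transportation distance, so it satisfies the triangle inequality.

\subsection{Influence of the boundary condition}

\begin{lemma}\label{lem:influence}
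\emph{(a)} For all $\eta,\eta'$ we have $W_\Lambda(\eta,\eta')\le3n^6$.

\emph{(b)} Suppose that $\eta\subset\eta'$, and that $\eta'\setminus\eta$ is contained in one cell, which lies alongside a cell of $\Lambda$ other than its two end cells. Then $W_\Lambda(\eta,\eta')\le1/K$.
\end{lemma}

\begin{proof}
Call a site of $\Lambda$ \emph{blocked} if it is adjacent to a particle of $\eta$ in another wire. Then $\pi_\Lambda(\cdot\mid\eta)$ is the single-wire distribution $P_\Lambda^\xi$, with $\xi$ given by $\eta$, conditioned to leave the blocked sites vacant.

Here $|\Lambda|=tb$ with $t=4n^{11}$. An interval of this length meets at most $t+2$ molecules, so there are at most $Cn^{12}$ blocked sites. By Lemma~\ref{lem:place}(a), a given site lies in an inner molecule with probability at most $Ct^3p\sum_A|A|\nu(A)\le Cn^{35}/b$. Hence, conditionally on any choice of the outer molecules,
\begin{equation}\label{eq:delta}
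P_\Lambda^\xi(\text{an inner molecule contains a blocked site})\le\delta:=n^{-50}.
\end{equation}

In part (b), $\pi_\Lambda(\cdot\mid\eta')$ is $\pi_\Lambda(\cdot\mid\eta)$ conditioned to leave some additional sites vacant. Outer molecules meet $\Lambda$ only in its end cells, so they cannot contain these sites. By \eqref{eq:delta}, applied to $\eta$ and $\eta'$, the two distributions are at total variation distance at most $\delta/(1-\delta)$. Thus $W_\Lambda(\eta,\eta')\le2\delta K\le1/K$.

For part (a), first sample the outer molecules of the two copies independently. By \eqref{eq:delta}, at a cost of $2\delta K$ we may ignore the blocked sites and couple the single-wire distributions conditioned on these outer molecules.

Call the central $b$ sites of a cell its \emph{window}. Visit the cells of $\Lambda$ from left to right, omitting the end cells. At each visit, reveal in both copies all molecules whose leftmost point lies in or to the left of the current window. The information revealed before this visit is determined by the configuration outside the current cell. Lemma~\ref{lem:place}(b) therefore applies: in either copy, for $x$ in the window and $A$ regular, $x+A$ is a molecule with conditional probability at least $cn^{-6}p\,\nu(A)$. These events are disjoint, and by \eqref{eq:p} their lower bounds add up to $cn^{-6}pb\ge n^{-6}$. So the visit can be coupled in such a way that, with probability at least $n^{-6}$, the same molecule starts in the window in both copies.

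Stop at the first success. Then visit the remaining cells from right to left, again omitting the end cells, and reveal the molecules that start in or to the right of the current window, until the first success. If both searches succeed, then by Lemma~\ref{lem:wire} the two copies have the same conditional distribution between the two common molecules, and we make them equal there. In every case, the copies differ only in the end cells and the visited cells. Each search visits at most $n^6$ cells on average, so $W_\Lambda(\eta,\eta')\le2n^6+2+2\delta K\le3n^6$.
\end{proof}

\subsection{Uniqueness of the Gibbs measure}

\begin{proposition}\label{prop:unique}
For $\lambda\in\cU$, the hard-core model on $G_S$ has exactly one Gibbs measure.
\end{proposition}

\begin{proof}
For a block $\Lambda$, put $\alpha(\Lambda,i)=3n^6$ for the $4d-2$ cells $i$ that abut $\Lambda$ in its wire or lie alongside one of its end cells. Put $\alpha(\Lambda,i)=1/K$ for the other cells alongside $\Lambda$, and $\alpha(\Lambda,i)=0$ for all remaining cells, which do not affect $\pi_\Lambda$. By translation invariance, both $\sum_i\alpha(\Lambda,i)$ and $\sum_\Lambda\alpha(\Lambda,i)$ are at most $Cn^6$. We can pass from $\eta$ to $\eta\cap\eta'$ and then to $\eta'$ one cell at a time, through independent sets. Lemma~\ref{lem:influence} thus gives
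\begin{equation}\label{eq:DS}
W_\Lambda(\eta,\eta')\le2\sum_i\alpha(\Lambda,i)\,\mathbf 1\{\eta\text{ and }\eta'\text{ differ on cell }i\}.
\end{equation}

Let $\mu,\mu'$ be Gibbs measures. For a coupling of them, let $\varphi(i)$ be the probability of disagreement on cell $i$, and put
\[
f(i):=e^{-\|i\|_1/K},\qquad\Phi:=\sum_if(i)\varphi(i)<\infty.
\]
By compactness, some coupling minimizes $\Phi$. Resampling a block $\Lambda$ in both configurations, using the coupling that attains $W_\Lambda$, yields another coupling of $\mu$ and $\mu'$. The values of $f$ on the cells in and next to $\Lambda$ differ by a factor of at most $e^2$. Minimality and \eqref{eq:DS} therefore imply
\[
\sum_{i\in\Lambda}f(i)\varphi(i)\le2e^2\sum_i\alpha(\Lambda,i)f(i)\varphi(i).
\]
Summing over all blocks, we get $K\Phi\le Cn^6\Phi$. Since $K=n^8$, this forces $\Phi=0$, and so $\mu=\mu'$.
\end{proof}

\section{Phase coexistence}\label{sec:coex}

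In this section $\lambda\in\cC$, so $j$ is rigid. A site of $\Z^d$ is \emph{even} or \emph{odd} according to the sum of all its coordinates. Every molecule is then even or odd. Two even particles in different wires are never adjacent, and neither are two even particles in the same wire at distance more than $b$.

\subsection{The contours}

We now use \emph{cells} of $b^4$ sites, again indexed by $\Z^d$. The \emph{extension} of a cell is obtained by adding $b$ sites at each end. A cell has \emph{spin} $0$ if its extension meets an irregular molecule or contains $3b/2$ consecutive vacant sites. Otherwise, by Lemma~\ref{lem:wire}, the molecules that meet the extension are all even or all odd, and the cell has spin $+$ or $-$ accordingly. The extensions of consecutive cells of a wire overlap in $2b$ sites, so such cells cannot have opposite nonzero spins.

Let $B$ be a finite box of cells, and measure distances between cells in the $\ell_\infty$ metric on their indices. Let $\mu_B$ be the hard-core measure on the finite subgraph of $G_S$ induced by all sites in $B$ and the even sites in the cells within distance $2$ of $B$. Let $s(i)$ be the spin of cell $i$ if it is within distance $1$ of $B$, and let $s(i)=+$ otherwise. Then $s\ne-$ outside $B$, and all contours of $s$ lie within distance $2$ of $B$.

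Fix $\Gamma$ and $\sigma$, and let $\mathcal E$ be the event that $\Gamma$ is a $+$contour and $s|_\Gamma=\sigma$. Assume that $\mathcal E$ is nonempty. Let $H^+$ and $H^-$ be the unions of the components of the complement of $\Gamma$ with sign $+$ and $-$, respectively. The set $H^-$ is finite and its boundary cells are $-$correct. Since $B$ is a box, it contains $H^-$ and all cells touching $H^-$.

For $\omega\in\mathcal E$, let $\omega^\pm$ be the union of the molecules that meet $H^\pm$, and let $\omega^\Gamma$ be the union of the other molecules. Split $\Gamma$ into \emph{runs}, that is, maximal sequences of consecutive cells of one wire. For a run $T$, let $J_T$ be the interval of sites of $T$ at distance more than $b$ from the particles of $\omega^+\cup\omega^-$ in its wire. It omits at most $a+b$ sites at each end of $T$, and $\omega^\Gamma\subset\bigcup_TJ_T$.

\subsection{The shift operation}

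Let $J_T^\circ$ be $J_T$ without its endpoints. A \emph{filling} is a set $\tau\subset\bigcup_TJ_T^\circ$ of even sites that is independent within each $J_T^\circ$. Let $e_1$ be the unit vector along the wires.

\begin{lemma}\label{lem:shift}
For every $\omega\in\mathcal E$ and every filling $\tau$, the set
\[
\omega^+\cup(\omega^-+e_1)\cup\tau
\]
is a configuration in the support of $\mu_B$. The union is disjoint, and it determines $(\omega^+,\omega^-,\tau)$.
\end{lemma}

\begin{proof}
Each of the three sets is independent. No cell of $H^+$ touches a cell of $H^-$, and the first two sets extend at most $a+1$ sites beyond $H^+$ and $H^-$ along the wires. So these two sets are disjoint, and no edge joins them.

Consider a molecule of $\omega^+$ or $\omega^-+e_1$ that is adjacent to a site in $\Gamma$. Before the shift, it meets a cell of $H^+$ or $H^-$ that touches $\Gamma$, and $s$ equals $+$ or $-$ on this cell, respectively. In both cases the molecule is even after the shift. If it lies in the wire of $T$, then it is at distance more than $b$ from $J_T^\circ$. Hence no edge joins it to $\tau$.

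The new configuration uses only permitted sites, because $\omega^-+e_1$ lies in $B$, while $\tau$ is even and lies within distance $2$ of $B$. Finally, a molecule $M$ of the new configuration belongs to $\omega^+$ exactly when it meets $H^+$, and belongs to $\omega^-+e_1$ exactly when $M-e_1$ meets $H^-$.
\end{proof}

Consequently,
\begin{equation}\label{eq:ratio}
\mu_B(\mathcal E)\le\max_{\omega^+,\omega^-}\ \frac{\sum_{\omega^\Gamma}\lambda^{|\omega^\Gamma|}}{\sum_\tau\lambda^{|\tau|}},
\end{equation}
where $\omega^\Gamma$ ranges over the completions of $(\omega^+,\omega^-)$ to a configuration in $\mathcal E$, and $\tau$ ranges over the fillings.

\subsection{The Peierls condition}

\begin{lemma}\label{lem:contour}
We have $\mu_B(\mathcal E)\le e^{-cn|\Gamma|}$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the set of cells of $\Gamma$ with $\sigma=0$. Let $\Gamma_1$ be the set of cells of $\Gamma$ that belong to a wire $\Z\times\{y\}$ with $\|y\|_1$ even, have $\sigma\ne0$, and lie alongside a cell of $\Gamma$ with the opposite value of $\sigma$. Fix one such \emph{partner} for every cell of $\Gamma_1$. One cell in each of these pairs lies in $B$, so $s$ is the actual spin on both.

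The $3^d$ cells within distance $1$ of an incorrect cell include either a cell with $s=0$, or two nearest neighbors with opposite nonzero values of $s$. In the second case these two cells lie alongside each other. In both cases the cells in question are themselves incorrect. Therefore
\begin{equation}\label{eq:count}
|\Gamma|\le3^d(|\Gamma_0|+|\Gamma_1|).
\end{equation}
If a cell belongs to $\Gamma_0\cup\Gamma_1$ or is a partner, then the two cells next to it in its wire are incorrect too. Its extension, and every molecule that meets the extension, thus lie in one of the intervals $J_T$.

We fix $\omega^\pm$ and bound the numerator of \eqref{eq:ratio} in two ways.

\smallskip
\emph{Cells of spin $0$.} The extension of a cell of $\Gamma_0$ meets an irregular molecule or a long gap of $\omega^\Gamma\cap J_T$. A molecule meets at most two extensions, and a long gap $g$ meets at most $g/b^4+3\le3g/b$ of them. Hence $|\Gamma_0|\le3\sum_T\Delta(\omega^\Gamma\cap J_T)$, and
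\begin{equation}\label{eq:G0}
\sum_{\omega^\Gamma}\lambda^{|\omega^\Gamma|}\le e^{-\kappa n|\Gamma_0|/3}\prod_TY^*(|J_T|).
\end{equation}

\emph{Cells of opposite spins.} Sample the intervals $J_T$ independently from the distributions $P_{J_T}^\emptyset$. We bound the probability that the cells of $\Gamma_1$ and their partners have the spins given by $\sigma$, and that no particle in a cell of $\Gamma_1$ is adjacent to a particle in its partner.

In each cell of $\Gamma_1$, choose at least $b^3/(6n^3)$ intervals of length $4n^3b$, at distance more than $2b$ from each other and from the ends of the cell. Condition on everything outside these intervals. This includes the partners, since their wires have $\|y\|_1$ odd. We may assume that the partners have the required spins and that the revealed particles in the cells of $\Gamma_1$ have the required parities, since otherwise the conditional probability is zero.

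A partner has no $3b/2$ consecutive vacant sites. So each chosen interval has a site $x$, within distance $2b$ of its midpoint, that is adjacent to a particle of the partner. The two spins are opposite, so $x$ has the parity required in its own cell. By Lemma~\ref{lem:place}(b), $x$ is occupied with conditional probability at least $cn^{-6}p\ge b^{-2}$. The chosen intervals are conditionally independent, and all the sites $x$ must be vacant. Since $(1-b^{-2})^{b^3/(6n^3)}\le e^{-n}$, we obtain
\begin{equation}\label{eq:G1}
\sum_{\omega^\Gamma}\lambda^{|\omega^\Gamma|}\le e^{-n|\Gamma_1|}\prod_TY(|J_T|).
\end{equation}

\emph{Comparison with the fillings.} Since $j$ is rigid, all gaps in $\cG$ are even. Lemma~\ref{lem:Y}(b) therefore shows that the even configurations in $J_T^\circ$ have total weight at least $c(b/|J_T|)^{1/2}e^{p(|J_T|+b)}$. If $T$ consists of $m$ cells, then by \eqref{eq:upper} the ratio of $Y^*(|J_T|)$ to this weight is at most $C(mb^3)^{3/2}e^m\le b^{5m}$. Combining this with \eqref{eq:ratio}--\eqref{eq:G1}, we find
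\[
\mu_B(\mathcal E)\le b^{5|\Gamma|}\min\big(e^{-\kappa n|\Gamma_0|/3},e^{-n|\Gamma_1|}\big)\le\big(b^5e^{-cn}\big)^{|\Gamma|}.
\]
The lemma follows because $b$ is polynomial in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All our constants are uniform in $\lambda\in\cU\cup\cC$, so one large $n$, and hence one set $S$, serves for all these activities. For $\lambda\in\cU$, apply Proposition~\ref{prop:unique}.

For $\lambda\in\cC$, let $\mu^e$ be a subsequential weak limit of $\mu_B$ as $B$ increases to $\Z^d$. The measure $\mu_B$ has conditional distributions $\pi_\Lambda$ for all sets $\Lambda$ of sites in $B$, so $\mu^e$ is a Gibbs measure. By Lemmas~\ref{lem:peierls} and~\ref{lem:contour}, every cell has spin $+$ with $\mu^e$-probability at least $2/3$. A unit translation perpendicular to the wires maps cells to cells and exchanges even and odd sites. It takes $\mu^e$ to a Gibbs measure $\mu^o$ under which every cell has spin $-$ with probability at least $2/3$. Thus $\mu^e\ne\mu^o$.
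\end{proof}

\begin{remark}
Removing a contour by a unit shift is due to Dobrushin \cite{Dob}, and was adapted to MISs in \cite{WBK}. In those arguments, the gain comes from the particles that can be added along the contour after the shift. Here two adjacent wires of opposite spins hold about as many particles as two aligned ones, and the gain \eqref{eq:G1} is entropic: aligned wires do not have to avoid each other. The thick contours are the usual ones of Pirogov--Sinai theory \cite[Ch.~7]{FV}. \hfill$\triangleleft$
\end{remark}

\section{Uniqueness at all high activities}\label{sec:high}

Compactness of $\cU$ was used in \eqref{eq:p}, which keeps the gaps on a wire flexible. If the wires are replaced with finite cyclic groups, this restriction disappears.

\begin{theorem}\label{thm:high}
Let $d\ge2$, and let $\cU,\cC\subset(0,\infty)$ be disjoint, with $\cU$ closed in $\R$ and $\cC$ compact. There are an integer $q$ and a connected, locally finite Cayley graph of $\Z_q\times\Z^d$ on which the hard-core model has exactly one Gibbs measure for every $\lambda\in\cU$, and at least two for every $\lambda\in\cC$.
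\end{theorem}

\begin{proof}
Let $k=20d^2$, and apply Section~\ref{sec:mol} with
\[
N=2k^2,\qquad R=\{2i \bmod N: |i|\le k\text{ or }k\mid i\}.
\]
Then $h\le4k$, and $R-R$ consists of all even residues. Let $q>3a$ be a multiple of $N$. Join $(x,y)$ and $(x',y')$ in $\Z_q\times\Z^d$ if
\[
y=y'\text{ and }x-x'\notin D\cup\{0\}\ (\mathrm{mod}\ q),\qquad\text{or}\qquad\|y-y'\|_1=1\text{ and }x\equiv x'\ (\mathrm{mod}\ N).
\]
This Cayley graph is connected because the elements of $D$ are even. Since $q>3a$, a nonempty independent set in a \emph{fiber} $\Z_q\times\{y\}$ lifts to a molecule, and equals $x+A$ for a unique $x\in\Z_q$ and a unique shape $A$. The regular molecules in a fiber have total weight $qZ$. By Lemma~\ref{lem:mol}(b), the other independent sets of the fiber, including the empty one, have total weight at most $e^{-cn}qZ$.

\smallskip
\emph{Uniqueness.} Let $\lambda\in\cU$, and regard the configuration in a fiber as a single spin. Its conditional distribution given the other fibers is the hard-core distribution of the isolated fiber, conditioned to avoid at most $2dh$ residues modulo $N$. In the isolated fiber, a regular molecule occupies one residue, which is uniformly distributed. So the conditioning changes the distribution by at most
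\[
\delta:=2dh/N+e^{-cn}\le1/(5d)+e^{-cn}
\]
in total variation. Each of the $2d$ neighboring fibers thus has influence at most $2\delta$, and $4d\delta<1$. By Dobrushin's criterion \cite[Theorem~8.7]{Geo}, a total influence less than $1$ implies uniqueness.

\smallskip
\emph{Coexistence.} Let $\lambda\in\cC$, and call $(x,y)$ even or odd according to the parity of $x+\|y\|_1$. Even particles in different fibers are never adjacent. Give a fiber spin $+$ or $-$ if it contains a regular even or odd molecule, respectively, and spin $0$ otherwise.

Neighboring fibers cannot have opposite nonzero spins. Indeed, their molecules would occupy residue sets $x+R$ and $x'+R$ with $x-x'$ even, and such sets intersect. Define $\mu_B$, $s$, $\mathcal E$, $H^\pm$, and $\Gamma_0$ as in Section~\ref{sec:coex}, with fibers in place of cells. Then $|\Gamma|\le3^d|\Gamma_0|$.

Given a configuration in $\mathcal E$, keep it on $H^+$, add $1$ to the coordinate $x$ on $H^-$, and put an arbitrary regular even molecule in every fiber of $\Gamma$. The result lies in the support of $\mu_B$ and determines the original configuration outside $\Gamma$. The regular molecules of either parity in a fiber have total weight $qZ/2$, so
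\[
\mu_B(\mathcal E)\le(2e^{-cn})^{|\Gamma_0|}\le(2e^{-cn})^{|\Gamma|/3^d}.
\]
By Lemma~\ref{lem:peierls}, a weak limit of the measures $\mu_B$ is a Gibbs measure under which every fiber has spin $+$ with probability at least $2/3$. It differs from its image under the shift $x\mapsto x+1$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} shows that the existence of a critical activity cannot be deduced from transitivity, amenability, or translation invariance on $\Z^d$. It does not decide the conjecture for the nearest-neighbor lattice. Our graphs contain triangles, whereas on bipartite graphs the model is monotone in the boundary condition \cite{vdBS}. Whether every \emph{bipartite} vertex-transitive graph has a critical activity remains open. Our method does not apply there, since it needs particles of the same parity to exclude each other at most short distances.

We say nothing about activities outside $\cU\cup\cC$, and it would be interesting to find the number and the order of the transitions between these sets. We have also made no attempt to keep $S$ small.

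Finally, the graph in Theorem~\ref{thm:high} is invariant under all symmetries of $\Z^d$, while $G_S$ has a preferred axis. We do not know whether Theorem~\ref{thm:main} holds for a Cayley graph of $\Z^d$ with the full symmetry of the lattice, or with an unbounded set $\cU$.

\appendix
\section{Proof of Lemma~\ref{lem:Y}}\label{app}

A configuration $\omega$ on $L$ sites is described by its sequence of gaps and shapes $(g_0,A_1,g_1,\dots,A_k,g_k)$, where $k\le L/b+1$ and
\begin{equation}\label{eq:length}
\sum_{i=0}^kg_i+\sum_{i=1}^kw(A_i)=L':=L+2b+1 .
\end{equation}
Since $Z_1Z_2=1$, we obtain from \eqref{eq:p} that
\begin{equation}\label{eq:renewal}
\lambda^{|\omega|}=Z_2\,e^{pL'}\prod_{i=0}^k\gamma(g_i)\prod_{i=1}^k\nu(A_i),\qquad Z_2\,e^{pL'}\asymp\frac{e^{p(L+b)}}p .
\end{equation}

\subsection{Upper bound}

Let $\gamma^*(g)=\gamma(g)e^{\kappa ng/b}$ for long $g$, and $\gamma^*(g)=\gamma(g)$ otherwise. Let $\nu^*(A)=\nu(A)e^{\kappa n}$ for irregular $A$, and $\nu^*(A)=\nu(A)$ otherwise. Replacing $\gamma,\nu$ with $\gamma^*,\nu^*$ in \eqref{eq:renewal} inserts exactly the factor $e^{\kappa n\Delta(\omega)}$.

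A long gap satisfies $g-b\ge g/3$. So if $\kappa n\le pb/6$, then $\gamma^*(g)\le Cpe^{-pg/6}$ for long $g$, by \eqref{eq:weights}. For a small enough constant $\kappa$, we therefore have the following bounds with some $\varepsilon=e^{-cn}$:
\[
\gamma^*\le Cp,\qquad\sum_{g>b}\gamma^*(g)\le C,\qquad\sum_{g\text{ long}}\gamma^*(g)\le\varepsilon,\qquad\sum_{A\text{ irregular}}\nu^*(A)\le\varepsilon .
\]

Fix $k$ and the shapes. The last gap is determined by \eqref{eq:length} and contributes at most $Cp$. By Lemma~\ref{lem:wire}, the sum over a gap between two regular molecules is at most $1+\varepsilon$. The sum over any other gap is at most $C$, and apart from $g_0$ there are at most two such gaps for each irregular molecule. Summing over the shapes, we see that the sequences with $k$ molecules contribute at most
\[
C^2p\,(1+\varepsilon)^k(1+C^2\varepsilon)^k\le C^2p\,e^{k/b^3}.
\]
Summation over $0\le k\le L/b+1$ gives \eqref{eq:upper}. For $-b\le L\le0$ the bound is trivial.

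\subsection{Lower bound}

Let $g_1,g_2,\dots$ have distribution $\gamma$ on $\cG$, and let $A_1,A_2,\dots$ have distribution $\nu$ on regular shapes, all independent. The variables $g_i+w(A_i)$ have mean $\bar m\in[b,2b]$. By \eqref{eq:p} and \eqref{eq:weights}, their standard deviation is $\asymp1/p$ and their third absolute central moment is at most $C/p^3$.

Choose $k$ so that $|(k-2)\bar m-(L'-3b)|\le2b$, and put
\[
X:=\sum_{i=1}^{k-2}\big(g_i+w(A_i)\big).
\]
Then $k\asymp L/b\ge n^3$, so $X$ has standard deviation $\asymp\sqrt k/p\ge c\sqrt n\,b$. By the Berry--Esseen theorem \cite[Sec.~XVI.5]{Feller}, the distribution function of $X$ differs by at most $C/\sqrt k$ from the normal one with the same mean and variance.

For a constant $C_1$, consider the event
\begin{equation}\label{eq:window}
5/p\le L'-3b-X\le(C_1+5)/p .
\end{equation}
It places $X$ in an interval of length $C_1/p$, which for large $n$ lies within $3b$ of the mean. The normal probability of this interval is at least $cC_1/\sqrt k$, with $c$ independent of $C_1$. For a sufficiently large constant $C_1$, the event \eqref{eq:window} thus has probability at least $1/\sqrt k$.

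On this event, complete the sequence as follows. Take arbitrary regular shapes $A_{k-1}$ and $A_k$. Take $g_0\in(b,b+1/p]$ so that the first molecule has the prescribed parity, and $g_{k-1}\in\cG\cap(b,b+1/p]$ so that the last one does. For loose $j$, the set $\cG$ contains gaps of both parities. For rigid $j$, all gaps in $\cG$ and all widths are even, so the last molecule automatically has the parity of the first. In either case, the admissible values of $g_0$ and of $g_{k-1}$ each have $\gamma$-mass at least $c$.

The remaining gap $g_k$ is determined by \eqref{eq:length}. Since $a\le1/p$, it lies in $[b+1/p,\,b+(C_1+5)/p]$, and so $\gamma(g_k)\ge cp$. By Lemma~\ref{lem:wire}, every sequence obtained in this way describes an independent set. The products in \eqref{eq:renewal} over these sequences add up to at least $cp/\sqrt k$, which proves \eqref{eq:lower}. \qed

\end{document}
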